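\documentclass[11pt,leqno]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,mathptmx}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\cls}[1]{\ensuremath{\mathrm{#1}}}
\newcommand{\p}{\cls{P}}
\newcommand{\np}{\cls{NP}}
\newcommand{\nl}{\cls{NL}}
\newcommand{\dl}{\cls{LOGSPACE}}
\newcommand{\guess}{\cls{GUESS}}
\newcommand{\score}{\mathrm{score}}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}

\title{The Price of Mavericks in Nearly Single-Peaked Electorates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Faliszewski, Hemaspaandra, and Hemaspaandra showed that voter control and bribery for approval elections stay in $\p$ when a single-peaked electorate contains $\bigo(\log n)$ mavericks. They placed control with $\bigo(\log^k n)$ mavericks in the limited-nondeterminism class $\beta_k$ and conjectured that it is complete for that class. We strengthen their theorems by eliminating the single-peaked voters from these problems. Polynomial time survives the further addition of $\bigo(\log n/\log\log n)$ maverick blocs of arbitrary size. With $\bigo(\log n)$ mavericks the problems are in $\nl$. With polylogarithmically many they are in polylogarithmic space, so under logspace reductions the conjecture is false at every level $k\geq 2$ unless $\cls{PSPACE}=\cls{EXP}$. Control by adding voters with $f$ mavericks is equivalent to solving linear inequalities with coefficients $0,\pm1$ in $f$ Boolean variables, and control by deleting voters can simulate arbitrary formulas. We also classify weighted manipulation for every scoring protocol and every positive number of mavericks.
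\end{abstract}

\section{Introduction}\label{sec:intro}

Whether an election is hard to attack depends on the electorate as well as on the election system. Many $\np$-hard attack problems become easy when the voters are single-peaked, that is, when their preferences follow a common axis~\citep{fhhr,bbhh}. Faliszewski, Hemaspaandra, and Hemaspaandra~\citep{fhh} asked what remains of this effect when some voters, called mavericks, ignore the axis. Their central theorem says that, for approval elections, control by adding voters and control by deleting voters remain in $\p$ with $\bigo(\log n)$ mavericks, where $n$ is the input size. More generally, $f$ mavericks cost at most $f$ nondeterministic bits, and they conjectured that this price is exact.

Their method is to guess what happens to each maverick and then run an algorithm for the single-peaked case. We replace that algorithm by a min--max formula. This leaves a system of linear inequalities whose only variables are the mavericks, and both our algorithms and our answer to the conjecture come from that system. Section~\ref{sec:related} compares our results with the literature and credits the techniques we borrow.

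Our main contributions are these.

\begin{itemize}
\item We enlarge the class of societies for which voter control and bribery are in $\p$. Besides $\bigo(\log n)$ individual mavericks, there may be $\bigo(\log n/\log\log n)$ blocs of like-minded mavericks, and the blocs may make up any fraction of the electorate. For the original class of societies, we lower the bound from $\p$ to $\nl$, and for adding voters to logarithmic space.

\item We show that, for each $k\geq2$, the conjectured $\beta_k$-completeness fails under logspace reductions unless $\cls{PSPACE}=\cls{EXP}$. Under polynomial-time reductions it fails for adding voters at $k=2$, unless $\beta_2$ collapses to its subclass \cls{LOGNP}.

\item We determine what a maverick costs in approval control by adding voters: one Boolean variable in a system of linear inequalities with coefficients $0,\pm1$. We also show that, unless $\cls{FPT}=\cls{W[1]}$, no superlogarithmic number of individual mavericks can be handled in polynomial time.

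\item For plurality control by deleting candidates, we raise the number of mavericks that can be handled from constant to logarithmic.

\item We prove a dichotomy theorem for weighted manipulation that covers all scoring protocols and all positive numbers of mavericks.
\end{itemize}

The elimination lemma is proved in Section~\ref{sec:control}. The remaining proofs are in the appendix.

\section{Preliminaries}\label{sec:prelims}

This section describes our problems and complexity classes. Appendix~\ref{app:formal} states the outside results that we use. Throughout, $n$ is the input size, $m$ is the number of candidates, and logarithms are binary.

\smallskip

{\bf Elections}\quad An election consists of a candidate set $C$ and a multiset $V$ of votes, listed one per voter. In approval elections a vote is a subset of $C$, and $\score_V(c)$ is the number of votes that contain $c$. In the other systems a vote is a linear order on $C$. The scoring protocol $(\alpha_1,\ldots,\alpha_m)$, with integers $\alpha_1\geq\cdots\geq\alpha_m\geq0$, awards $\alpha_i$ points for position $i$. Plurality awards one point for first place and none for the others. In all of these, every candidate with the highest score wins. A Condorcet winner is a candidate whom a strict majority prefers to each rival.

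\smallskip

{\bf Attacks}\quad Each problem asks whether a given candidate $p$ can be made a winner. In constructive coalition weighted manipulation (CCWM), voters have positive integer weights written in binary, and we choose the votes of a given set of manipulators. In the control problems we may add at most $K$ voters from a pool $W$ (CCAV), delete at most $K$ voters (CCDV), add at most $K$ candidates from a pool (CCAC), or delete at most $K$ candidates other than $p$ (CCDC). In bribery we may change at most $K$ votes. For approval, a negative bribe may not create an approval of $p$, and after a strongnegative bribe the voter must not approve of $p$.

\smallskip

{\bf (Nearly) Single-peakedness}\quad The input includes a linear order on the candidates, called the axis. An approval vote is \emph{consistent} if it is a possibly empty interval of the axis. A linear order is consistent if, whenever $b$ lies between $a$ and $c$ on the axis and $a$ is ranked above $b$, also $b$ is ranked above $c$. Equivalently, each of its top segments is an interval. A \emph{maverick} is a voter whose vote is not consistent.

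A society is \emph{$f$-maverick-SP} if it has at most $f$ mavericks. As in~\citep{fhh}, manipulators count toward this bound. For bribery, the standard model imposes the bound before and after the bribe, and the marked model flags at most $f$ voters as the only ones who may be mavericks. We call a society \emph{$(f,t)$-bloc-SP} if, after at most $f$ mavericks are set aside, the remaining mavericks cast at most $t$ different votes. The case $t=0$ is $f$-maverick-SP.

The bounds may depend on $n$. We take them to be nondecreasing, at most $n$, and computable in logarithmic space from $1^n$, so that inputs violating them are easily rejected.

\smallskip

{\bf Complexity}\quad Following the guess-then-check model of Cai and Chen~\citep{cai-chen}, we say that a set $A$ is in $\guess[f,\mathcal{C}]$ if there is a set $B\in\mathcal{C}$ such that $w\in A$ exactly when $(w,x)\in B$ for some $x\in\{0,1\}^{f(|w|)}$. The class $\beta_k$ of Kintala and Fischer~\citep{kf} is $\guess[\bigo(\log^kn),\p]$. The class $\cls{LOGNP}\subseteq\beta_2$ is due to Papadimitriou and Yannakakis~\citep{py}. We also refer to the parameterized classes $\cls{FPT}\subseteq\cls{W[1]}\subseteq\cls{W[2]}\subseteq\cdots\subseteq\cls{W[SAT]}$. As is usual in that area~\citep{fg}, $o(\cdot)$ and $\omega(\cdot)$ are effective: the gap is at least some computable, nondecreasing, unbounded factor.

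\section{Manipulation}\label{sec:manip}

The maverick results of~\citep{fhh} on manipulation cover three-candidate protocols and veto. One inequality decides the complexity for all protocols.

\begin{theorem}\label{t:manip}
Let $k\geq1$, let $\alpha=(\alpha_1,\ldots,\alpha_m)$ be a scoring protocol with $m\geq2$, and let $\ell$ be the number of positions $i$ with $\alpha_i<\alpha_1$. CCWM for $\alpha$ over $k$-maverick-SP societies is in $\p$ if $\alpha_2=\alpha_m$ or $m>(k+2)\ell$. In all other cases it is $\np$-complete.
\end{theorem}

Taking $m=3$ and $k=1$ gives Theorem~3.1 of~\citep{fhh}, and taking $\ell=1$ gives Theorems~3.2 and~3.3 of that paper. More broadly, if $\alpha_1>\alpha_2>\alpha_m$, then $\ell=m-1$, and a single maverick makes manipulation $\np$-complete however many candidates there are.

\section{Control}\label{sec:control}

For approval and Condorcet elections, Theorems~4.1, 4.2, and~4.4 of~\citep{fhh} put CCAV and CCDV over $f$-maverick-SP societies in $\guess[f,\p]$, and hence in time $2^fn^{\bigo(1)}$. Our main theorem strengthens both statements.

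\begin{theorem}\label{t:main}
Consider CCAV and CCDV, for approval elections and for Condorcet elections.
\begin{enumerate}
\item[(a)] Over $(f,t)$-bloc-SP societies, each of the four problems can be solved in deterministic time $2^f(t+1)^{\bigo(t)}n^{\bigo(1)}$, and with one-sided error in randomized time $2^f(\log(2t+2))^{\bigo(t)}n^{\bigo(1)}$.
\item[(b)] Over $f$-maverick-SP societies, CCDV for approval is in $\guess[f,\nl]$, and the other three problems are in $\guess[f,\dl]$.
\end{enumerate}
For CCAV it suffices that the bounds hold for the pool $W$. For approval CCDV it suffices that they hold for the voters who do not approve of $p$.
\end{theorem}

\begin{corollary}\label{c:main}
The following hold for each of the four problems.
\begin{enumerate}
\item[(a)] Over $(f,t)$-bloc-SP societies with $f=\bigo(\log n)$, it is in $\p$ if $t=\bigo(\log n/\log\log n)$, and in \cls{RP} if $t=\bigo(\log n/\log\log\log n)$.
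\item[(b)] With $\bigo(\log n)$ mavericks it is in $\nl$. Except possibly for approval CCDV, it is then in $\dl$.
\item[(c)] With $\bigo(\log^kn)$ mavericks, $k\geq2$, it is in $\cls{DSPACE}[\log^kn]$.
\end{enumerate}
\end{corollary}

Blocs arise when many voters leave the axis for the same reason, for instance to approve exactly the candidates from their own region. One such group can push the number of mavericks far above $\log n$. Trying every number of voters from every bloc would take time $n^{\Theta(t)}$, which is polynomial only for constant $t$.

The proof of Theorem~\ref{t:main} translates each attack into the following problem.

\begin{definition}
A \emph{packing instance} consists of points $1,\ldots,m$ with integer capacities $b_1,\ldots,b_m$, a multiset $\calF$ of sets of points, and an integer $N\geq0$. A \emph{solution} is a choice of at least $N$ members of $\calF$ such that each point $c$ lies in at most $b_c$ of them. The multiset $\calF$ is given as a multiset $\calI$ of intervals together with $u_j$ copies of an arbitrary set $M_j$, for $1\leq j\leq v$. The instance is \emph{pointed} if some point lies in all members of $\calI$.
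\end{definition}

For a set $Y$ of points, let $\mu(Y)$ be the number of members of $\calI$ that are disjoint from $Y$. For $x\in\mathbb{R}^v$, put $|x|=\sum_jx_j$ and $b_c(x)=b_c-\sum_{j:\,c\in M_j}x_j$.

\begin{lemma}[Elimination]\label{l:elim}
Let $x\in\mathbb{Z}^v$. There is a solution that uses exactly $x_j$ of the $u_j$ copies of each $M_j$ if and only if
\begin{equation}\label{e:elim}
0\leq x\leq u,\qquad b_c(x)\geq0\ \text{ for all } c,\qquad
|x|+\sum_{c\in Y}b_c(x)+\mu(Y)\geq N\ \text{ for all } Y.
\end{equation}
For pointed instances, the sets $Y$ with $\|Y\|\leq2$ suffice. In general, minimizing $\sum_{c\in Y}b_c(x)+\mu(Y)$ over $Y$ is a shortest-path problem in an acyclic graph with $m+2$ vertices.
\end{lemma}

\begin{proof}
The first two conditions are necessary, so assume that they hold. Let $H$ be the point--interval incidence matrix of $\calI$. It is totally unimodular, so by Fact~\ref{f:tu} the largest number of intervals that fit into the remaining capacities is
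\[
\max\{\,|z| \mid Hz\leq b(x),\ 0\leq z\leq1\,\}
=\min\{\,b(x)\cdot y+|w| \mid H^{\mathsf T}y+w\geq1,\ y,w\geq0\,\},
\]
and the minimum is attained by integer vectors. Since $b(x)\geq0$, entries of $y$ above $1$ may be lowered to $1$. Then $y$ is the indicator vector of a set $Y$, and the best $w$ has $|w|=\mu(Y)$. This proves the equivalence.

Suppose that every interval contains the point $p$. An interval that meets $Y$ then contains the largest element of $Y$ that is at most $p$, or the smallest that is at least $p$. Dropping the other elements of $Y$ preserves $\mu(Y)$ and does not increase the sum of capacities.

For the last claim, take vertices $0,\ldots,m+1$ and put $b_{m+1}(x)=0$. For $c<d$, let the arc from $c$ to $d$ have length $b_d(x)$ plus the number of nonempty members of $\calI$ lying strictly between $c$ and $d$. A nonempty interval misses $Y$ exactly when it lies in one of the gaps of $Y\cup\{0,m+1\}$. So the path from $0$ to $m+1$ with interior $Y$ has length $\sum_{c\in Y}b_c(x)+\mu(Y)$ minus the number of empty members of $\calI$.
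\end{proof}

Adding voters leads to pointed instances. When $\|Y\|\leq2$, the variable $x_j$ has coefficient $1-\|M_j\cap Y\|\in\{-1,0,1\}$ in the inequality for $Y$. Call $Ax\leq r$ a \emph{unit system} if $r$ is an integer vector, the entries of $A$ are in $\{-1,0,1\}$, and the variables range over $\{0,1\}$. Every unit system can in turn be expressed by an election, with no additional variables.

\begin{theorem}\label{t:unit}
CCAV for approval elections and solvability of unit systems are equivalent under logspace many-one reductions. One reduction turns $v$ mavericks into at most $v$ variables, and the other turns $v$ variables into at most $v$ mavericks.
\end{theorem}

For deleting voters the sets $Y$ can be large. This lets the consistent voters evaluate formulas of any depth.

\begin{theorem}\label{t:formula}
Satisfiability of Boolean formulas over $\wedge,\vee,\neg$ reduces in polynomial time to CCDV for approval elections. A formula with $v$ variables yields an election with at most $2v$ mavericks.
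\end{theorem}

These two theorems show why Corollary~\ref{c:main}(a) keeps the bound $\bigo(\log n)$ on individual mavericks.

\begin{theorem}\label{t:log}
\begin{enumerate}
\item[(a)] There is an $f=\omega(\log n)$ such that approval CCAV over $f$-maverick-SP societies is in $\p$ if and only if satisfiability of CNF formulas with $v$ variables and size $s$ can be decided in time $2^{o(v)}s^{\bigo(1)}$. Either condition implies $\cls{FPT}=\cls{W[1]}$.
\item[(b)] If approval CCDV over $f$-maverick-SP societies is in $\p$ for some $f=\omega(\log n)$, then $\cls{FPT}=\cls{W[SAT]}$.
\end{enumerate}
\end{theorem}

We now come to the conjecture, made in Section~7 of~\citep{fhh}, that approval CCAV and CCDV with $\bigo(\log^kn)$ mavericks are complete for $\beta_k$. It does not name a reducibility, so we consider both of the usual ones. The obstacle to completeness is that a $\beta_k$ machine may follow its guess with any polynomial-time computation, while single-peaked voters can perform only a shortest-path computation.

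\begin{theorem}\label{t:conj}
\begin{enumerate}
\item[(a)] Let $k\geq2$. If one of the four problems of Theorem~\ref{t:main}, with $\bigo(\log^kn)$ mavericks, is $\beta_k$-hard or even $\p$-hard under logspace many-one reductions, then $\p\subseteq\cls{DSPACE}[\log^kn]$ and $\cls{PSPACE}=\cls{EXP}$.
\item[(b)] Approval CCAV with $\bigo(\log^2n)$ mavericks is in \cls{LOGNP}. If it is $\beta_2$-hard under polynomial-time many-one reductions, then $\beta_2=\cls{LOGNP}$.
\end{enumerate}
\end{theorem}

The equality in part~(b) would collapse the LOG-hierarchy of Flum, Grohe, and Weyer~\citep{fgw}. Some hypothesis is needed there, because if $\p=\np$ then every nontrivial set in $\beta_2$ is complete under polynomial-time reductions.

We end this section with plurality. Theorem~4.6 of~\citep{fhh} handles CCAC and CCDC for a constant number of mavericks. For CCDC, logarithmically many can be handled.

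\begin{theorem}\label{t:plurality}
CCDC for plurality over $f$-maverick-SP societies can be solved in time $2^fn^{\bigo(1)}$. In particular, it is in $\p$ for $f=\bigo(\log n)$.
\end{theorem}

The same bound for CCAC would imply $\cls{FPT}=\cls{W[1]}$, since that problem is $\cls{W[1]}$-hard when parameterized by the total number of voters~\citep{cfnt}.

\section{Bribery}\label{sec:bribery}

Theorem~5.1 of~\citep{fhh} puts three kinds of approval bribery in $\p$ for $\bigo(\log n)$ mavericks. Each kind is again a packing problem, so our results for deleting voters carry over.

\begin{theorem}\label{t:bribery}
Consider bribery, negative-bribery, and strongnegative-bribery for approval elections, in the standard or the marked model, with the maverick bounds applied to all voters. Each of these problems satisfies the statements made about approval CCDV in Theorem~\ref{t:main}(a)--(b), Corollary~\ref{c:main}, and Theorems~\ref{t:formula}, \ref{t:log}(b), and~\ref{t:conj}(a).
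\end{theorem}

\section{Related Work}\label{sec:related}

The closest work is~\citep{fhh}, whose models we adopt. It builds on the single-peaked algorithms of Faliszewski et al.~\citep{fhhr} and Brandt et al.~\citep{bbhh}. Dichotomy theorems for manipulating scoring protocols are known for unrestricted electorates~\citep{hh} and for single-peaked ones~\citep{bbhh}, and Theorem~\ref{t:manip} covers the fixed maverick bounds in between. Erd\'elyi, Lackner, and Pfandler~\citep{elp15,elp17} studied many distances to single-peakedness and found the manipulation borders for protocols with entries $0$ and $1$. What is new in Theorem~\ref{t:manip} is the treatment of arbitrary scoring vectors.

Yang and Guo~\citep{yg} and Yang~\citep{yang} studied control under other notions of nearness. Yang proved that Condorcet CCAV and CCDV are fixed-parameter tractable in the number of axes needed to cover all votes. Each bloc can be given its own axis, so fixed-parameter tractability in $f+t$ was already available for Condorcet. That route does not help for approval, since the same paper shows that CCDV is $\np$-hard with two axes even when each voter approves of three candidates. Chen et al.~\citep{cfnt} proved that plurality CCDC is fixed-parameter tractable in the total number of voters. Theorem~\ref{t:plurality} combines their idea of guessing the supporters of $p$ with the idea in~\citep{fhhr} of guessing the neighbors of $p$.

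The duality behind Lemma~\ref{l:elim} is classical~\citep{schrijver}, as are shortest-path formulations of covering problems on a line (see, e.g.,~\citep{ht}). Peters~\citep{peters} applied total unimodularity to single-peaked committee elections, and Bredereck et al.~\citep{bfnst} applied mixed integer programs with few integer variables to elections with few candidates. Our formula gadget is in the spirit of the simulations of formulas by grid reachability~\citep{abcdr} and by sequence problems~\citep{ab}. The block encoding used for Theorem~\ref{t:log}(a) adapts a reduction of Chen and Williams~\citep{cw} from inner products to orthogonal vectors. The step from satisfiability algorithms to parameterized collapses is the binary-encoding argument of Abrahamson, Downey, and Fellows~\citep{adf}.

None of our lower bounds uses the Exponential Time Hypothesis, for which refutations were announced in October 2026 (see~\citep{mit}). Those algorithms are for clauses of bounded width, whereas Theorem~\ref{t:log}(a) concerns unbounded width.

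\section{Conclusions and Open Directions}\label{sec:conclusions}

In the voter control and bribery problems studied here, the single-peaked voters can be replaced by linear inequalities in the mavericks. These inequalities define a convex set, which lets us handle large blocs. They can also be checked in little space, which is what stands in the way of $\beta_k$-completeness.

Our answer to the completeness conjecture is conditional. For polynomial-time reductions it is also partial: we obtain a collapse of previously studied classes for adding voters at level two, but not for higher levels or for deleting voters. The exact power of deleting voters lies between formula evaluation and $\nl$, and we have not determined it. Finally, we do not know whether $\bigo(\log n)$ blocs can be handled in polynomial time. A deterministic single-exponential algorithm for mixed integer programming would suffice.

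\appendix

\section{Formal Definitions and Cited Results}\label{app:formal}

PARTITION is the $\np$-complete problem of deciding whether a list of positive integers with sum $2Z$ has a sublist with sum $Z$. We use the theorems $\nl=\cls{coNL}$~\citep{imm,sze} and $\nl\subseteq\cls{DSPACE}[\log^2n]$~\citep{sav}, and the following results.

\begin{fact}[see Chapter 19 of~\citep{schrijver}]\label{f:tu}
A $0$-$1$ matrix in which the ones of each column are consecutive is totally unimodular, and it remains so when unit rows are appended. A linear program with a totally unimodular matrix, integer data, and a finite optimum has integer optimal primal and dual solutions.
\end{fact}

\begin{fact}[\citep{lenstra,kannan}; see also~\citep{bfnst}]\label{f:milp}
Feasibility of a mixed integer linear program of size $s$ with $t\geq1$ integer variables can be decided in deterministic time $t^{\bigo(t)}s^{\bigo(1)}$.
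\end{fact}

\begin{fact}[\citep{rr}]\label{f:rr}
Let $Q\subseteq\mathbb{R}^t$ be a convex body that is given by a separation oracle and lies within distance $\rho$ of the origin. There is a randomized algorithm that, with high probability, finds a point of $Q\cap\mathbb{Z}^t$ or correctly reports that there is none. Its running time is $(\log2t)^{\bigo(t)}$ times a polynomial in $\log\rho$.
\end{fact}

\begin{definition}[\citep{py}]\label{d:lognp}
\cls{LOGNP} is the class of sets that polynomial-time many-one reduce to a set of finite structures of the form
\[
\{\,I \mid (\exists s_1,\ldots,s_\lambda)(\forall y)(\exists y')(\forall j\leq\lambda)\ \varphi(I,s_j,y,y',j)\,\}.
\]
Here $\lambda$ is the logarithm of the size of the universe of $I$, each $s_j$ is an element of the universe, $y$ and $y'$ are fixed-length tuples of elements, and $\varphi$ is quantifier-free.
\end{definition}

When proving membership in \cls{LOGNP}, we may use any polynomial-time predicate of $(s_j,y,y',j)$ in place of $\varphi$, because the reduction can tabulate that predicate as a relation of $I$.

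\section{Proof from Section~\ref{sec:manip}}

\begin{proof}[Proof of Theorem~\ref{t:manip}]
Membership in $\np$ is clear. If $\alpha_2=\alpha_m$, it is optimal for all manipulators to cast a consistent vote with $p$ first.

Suppose that $m>(k+2)\ell$. A consistent vote fills its last $\ell$ positions from among the $\ell$ leftmost and the $\ell$ rightmost candidates. So at most $2\ell+k\ell<m$ candidates ever receive fewer than $\alpha_1$ points from a vote, and some candidate receives $\alpha_1$ from every vote. Thus $p$ can be made a winner exactly when every nonmanipulator gives $\alpha_1$ points to $p$.

From now on assume that $\alpha_2>\alpha_m$ and $m\leq(k+2)\ell$. Put $\delta_i=\alpha_1-\alpha_i$, and let $h$ be the last position with $\alpha_h=\alpha_2$, so that $2\leq h<m$. We place $p$ on the axis with a rival $a$ to its left and a rival $b$ to its right, as follows.

\begin{description}
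\item[Case I: $2h\leq m+1$.] There are at least $h-1$ candidates on each side of $p$, and $a$ and $b$ are the neighbors of $p$.
\item[Case II: $2h\geq m+2$.] Here $h\geq3$. Let $a$ be the $(m-h)$th candidate from the left and $b$ the $(m-h)$th from the right. There are $2h-m\geq2$ candidates between them, and $p$ is the one next to $b$.
\end{description}

\noindent\textbf{The manipulators' options.}\quad
The \emph{gain} of a vote over $c$ is the number of points it gives to $p$ minus the number it gives to $c$. Let $\sigma$ be the consistent vote that ranks $p$ first, then the candidates to the left of $p$ moving outward, and then those to the right moving outward. Let $\sigma'$ do the same with the right side first. In both cases, $\sigma$ puts $a$ in one of the positions $2,\ldots,h$ and puts $b$ after position $h$, and $\sigma'$ does the reverse. So there are positive integers $A$ and $B$ such that the gains over $(a,b)$ are $(\delta_2,\delta_2+B)$ for $\sigma$ and $(\delta_2+A,\delta_2)$ for $\sigma'$.

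We claim that a consistent vote with $a$ above $b$ gains no more than $\sigma$ over either rival. Such a vote ranks $b$ above all candidates to the right of $b$. Hence $b$ is placed no lower than in $\sigma$, and the gain over $b$ is at most $\delta_2+B$. In Case~II, this puts $b$ in position at most $h+1$ and $a$ in position at most $h$, so the gain over $a$ is at most $\delta_2$. In Case~I, the gain over $a$ is at most $0$ if $a$ is above $p$. Otherwise $p$ is above both of its neighbors, so $p$ is first, $a$ is second, and the gain is $\delta_2$. This proves the claim. In the same way, a consistent vote with $b$ above $a$ gains no more than $\sigma'$ over either rival.

\smallskip\noindent\textbf{The nonmanipulators.}\quad
The \emph{lead} of a candidate is its score minus the score of $p$. We construct a collection $S$ of votes, with positive rational weights and exactly $k$ mavericks, such that
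\begin{enumerate}
\item[(i)] $a$ and $b$ have the same lead $\Lambda>0$, and no candidate has a larger lead, and
\item[(ii)] every candidate strictly between $a$ and $b$ has lead at most $0$.
\end{enumerate}
Note that any vote beginning with $a>b$ is inconsistent.

First suppose that we are in Case~I, or in Case~II with $\delta_2>0$. Take $k$ identical mavericks of total weight $1$. They rank $a$ first and $b$ second, and they put $p$ in position $h+1$ in Case~I and in position $3$ in Case~II. Now $a$ is $\delta_2$ points ahead of $b$. If $\delta_2>0$, add a consistent vote that begins with $b>p$. Give it weight $\delta_2/\delta_i$, where $i$ is the position of $a$ in it. Then $a$ and $b$ tie. Every vote in $S$ ranks $b$ above all other candidates except possibly $a$, so no lead exceeds that of $b$. The lead of $b$ is positive, because of the mavericks in Case~I and because of the added vote in Case~II. This gives~(i). In Case~I, condition~(ii) concerns only $p$. In Case~II, every vote gives $\alpha_2$ points to $p$ and at most $\alpha_2$ points to each candidate other than $a$ and $b$, so~(ii) holds.

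Now suppose that we are in Case~II with $\delta_2=0$. Then $\ell=m-h$, and there are $m-2\ell\leq k\ell$ candidates strictly between $a$ and $b$, including $p$. Take $k$ mavericks of weight $1$, each beginning with $a>b$. The first puts $p$ in position $h+1$, and the others put $p$ in position $3$. This leaves $k\ell-1$ free slots among the last $\ell$ positions of these votes. Complete the votes so that each other candidate between $a$ and $b$ occupies at least one such slot. Compared with the maximum possible score, $a$ and $b$ lose nothing, $p$ loses $\delta_{h+1}>0$, and the other candidates between $a$ and $b$ lose at least $\delta_{h+1}$. So~(i) and~(ii) hold.

\smallskip\noindent\textbf{The reduction.}\quad
Take a PARTITION instance with sum $2Z>0$. Create one manipulator for each number, with that number as its weight. Add two heavy manipulators with weights $3ZA-Z$ and $3ZB-Z$. The total weight is $\Omega=3Z(A+B)$.

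The manipulators can be split into groups of weights $3ZA$ and $3ZB$ if and only if the instance is a yes instance. A partition clearly gives such a split. Conversely, both groups of a split weigh more than $2Z$, so each contains one heavy manipulator. The other weights in a group then have a sum that lies in $[0,2Z]$ and is congruent to $Z$ modulo $3Z$. That sum is $Z$.

Scale the weights of $S$ so that $\Lambda=\delta_2\Omega+3ZAB$. Since $S$ has $k$ mavericks, the manipulators must vote consistently. Suppose that they make $p$ win, with weight $y$ ranking $a$ above $b$ and weight $y'=\Omega-y$ ranking $b$ above $a$. By the claim, $\delta_2\Omega+Ay'\geq\Lambda$ and $\delta_2\Omega+By\geq\Lambda$. So $y'\geq3ZB$ and $y\geq3ZA$, and both must be equalities.

Conversely, let weight $3ZA$ vote $\sigma$ and weight $3ZB$ vote $\sigma'$. Then $p$ ties with $a$ and $b$. A candidate to the left of $a$ is below $a$ in both votes and so, by~(i), does not beat $a$. The same holds to the right of $b$. By~(ii), no candidate between $a$ and $b$ beats $p$. Hence $p$ wins. Multiplying all weights by a common denominator completes the reduction.
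\end{proof}

\section{Proofs from Section~\ref{sec:control}}

\subsection{Proofs of Theorem~\ref{t:main} and Corollary~\ref{c:main}}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We first translate each attack into packing instances whose points are the candidates in axis order. Sets that come from consistent voters form $\calI$, and sets that come from mavericks are the $M_j$. A solution can always be thinned to exactly $N$ sets.

\emph{Approval CCAV.} Adding a vote that contains $p$ never hurts $p$, and adding any other vote never helps. Let $\calF$ consist of the votes of $W$ that contain $p$. We may assume that exactly $N=\min(K,\|\calF\|)$ of them are added. Then $p$ wins exactly when the added votes respect the capacities
\[
b_c=\score_V(p)+N-\score_V(c).
\]
This instance is pointed.

\emph{Approval CCDV.} Let $V_p$ consist of the votes that contain $p$. Deleting one of these never helps. Let $\calF=V-V_p$, and let the packing be the set of votes that we keep. Thus $N=\max(0,\|\calF\|-K)$ and $b_c=\|V_p\|-\score_{V_p}(c)$.

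\emph{Condorcet.} Replace each vote by the set of candidates that it ranks at least as high as $p$. For a consistent vote this is an interval containing $p$. In an electorate of $e$ voters, $p$ is the Condorcet winner exactly when each $c\neq p$ lies in at most $\lfloor(e-1)/2\rfloor$ of these sets. For CCAV, form one instance for each $N$ with $0\leq N\leq\min(K,\|W\|)$. It has $\calF=W$, and $b_c$ is $\lfloor(\|V\|+N-1)/2\rfloor$ minus the number of sets of $V$ that contain $c$. For CCDV, form one instance for each $N$ with $\max(0,\|V\|-K)\leq N\leq\|V\|$. It has $\calF=V$ and $b_c=\lfloor(N-1)/2\rfloor$. In both cases these capacities are for $c\neq p$, and $b_p=N$. The instances are pointed, and control is possible exactly when one of them has a solution.

All these instances are computable in logarithmic space, and their numbers are $\bigo(n)$ in absolute value. Voters outside $\calF$ affect only the capacities, which justifies the last two sentences of the theorem.

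\smallskip\noindent\textbf{Part (b).}\quad
Give each maverick in $\calF$ its own variable, with $u_j=1$, and guess $x$. It remains to check~\eqref{e:elim}. For pointed instances we loop over all $Y$ with $\|Y\|\leq2$, and for Condorcet also over $N$. This takes logarithmic space. In general, a nondeterministic logspace machine can find a violated inequality by guessing the path of Lemma~\ref{l:elim} one vertex at a time while keeping its length. So the check is in $\cls{coNL}=\nl$.

\smallskip\noindent\textbf{Part (a).}\quad
Among the mavericks in $\calF$, let the $t$ most frequent votes (or all votes, if there are fewer) define the blocs. At most $f$ mavericks remain. Try each of the at most $2^f$ settings of their variables. For each setting we must decide whether~\eqref{e:elim} has an integer solution in the bloc variables. If there are no blocs, this is a shortest-path computation.

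Otherwise, consider the mixed program with integer variables $x$ and real variables $z$ given by
\[
0\leq x\leq u,\qquad 0\leq z\leq1,\qquad Hz\leq b(x),\qquad |x|+|z|\geq N,
\]
where $H$ is as in the proof of Lemma~\ref{l:elim}. For integer $x$, Fact~\ref{f:tu} lets us replace a feasible $z$ by an integer one. So the program is feasible exactly when the current setting extends to a solution. Fact~\ref{f:milp} gives the deterministic bound.

For the randomized bound, discard the setting if this program has no real solution. If it has one, then its $x$-part satisfies~\eqref{e:elim}, because $|z|\leq\sum_{c\in Y}b_c(x)+\mu(Y)$ for all $Y$. Relax every inequality of~\eqref{e:elim} by $1/2$, and let $Q$ be the resulting polytope in the bloc variables. It has nonempty interior and lies within distance $n^{\bigo(1)}$ of the origin. Since the data are integers, its integer points are exactly the integer solutions of~\eqref{e:elim}. Shortest paths in an acyclic graph give a polynomial-time separation oracle for $Q$. Now apply Fact~\ref{f:rr}, and accept only if a returned point passes the check~\eqref{e:elim}.
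\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
For part~(a), the first bound on $t$ gives $t\log(t+1)=\bigo(\log n)$, and the second gives $t\log\log(2t+2)=\bigo(\log n)$. For part~(b), the guessed string fits on a logarithmic work tape, where it can be guessed or enumerated. For part~(c), enumerate the guessed strings and use $\nl\subseteq\cls{DSPACE}[\log^2n]$.
\end{proof}

\subsection{Proofs of Theorems~\ref{t:unit} and~\ref{t:formula}}

\begin{proof}[Proof of Theorem~\ref{t:unit}]
Given a CCAV instance, form its pointed packing instance with one variable per maverick in $\calF$. The inequalities~\eqref{e:elim} with $\|Y\|\leq2$ are an equivalent unit system.

For the other direction, let $Ax\leq r$ have $q$ rows and $v$ variables. We may assume that $-v-1\leq r_i\leq v$ for all $i$. Put $R=v+1$ and $K=(q+1)R$. The axis is
\[
c_q,\ldots,c_1,\ p,\ d_q,\ldots,d_1.
\]
The pool contains $K$ copies of each interval
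\[
I_s=\{c_1,\ldots,c_s\}\cup\{p\}\cup\{d_{s+1},\ldots,d_q\},\qquad 0\leq s\leq q,
\]
and one copy of each vote
\[
M_j=\{p\}\cup\{c_i\mid A_{ij}=1\}\cup\{d_i\mid A_{ij}\geq0\},\qquad 1\leq j\leq v.
\]
For each $i$, the initial electorate has $K-iR$ votes $\{d_i\}$ and $iR-r_i$ votes $\{c_i\}$. Only the $M_j$ can be inconsistent.

Control is possible exactly when some $K$ votes from the pool approve each $d_i$ at most $iR$ times and each $c_i$ at most $K-iR+r_i$ times. Every $I_s$ contains exactly one of $c_i$ and $d_i$, and $M_j$ contains $A_{ij}+1$ of them. So if $K$ votes are added, and $x$ records which $M_j$ are among them, then $c_i$ and $d_i$ together receive exactly $K+(Ax)_i$ new approvals. Their capacities sum to $K+r_i$. Hence successful control implies $Ax\leq r$.

Conversely, let $x$ solve the system. Put $z_0=0$, $z_{q+1}=K-|x|$, and
\[
z_i=iR-\sum_{j:\,A_{ij}\geq0}x_j\qquad(1\leq i\leq q).
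\]
Each $z_i$ lies in $[iR-v,\,iR]$, so the sequence is increasing. Add the $M_j$ with $x_j=1$, and add $z_{s+1}-z_s$ copies of each $I_s$. These are $K$ votes. Exactly $z_i$ of the added intervals contain $d_i$, so $d_i$ receives $iR$ new approvals in all. Therefore $c_i$ receives $K+(Ax)_i-iR\leq K-iR+r_i$, and $p$ wins. Both constructions use logarithmic space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:formula}]
Push negations to the leaves, so that the formula $\varphi$ is a binary tree of $\wedge$ and $\vee$ gates with $s$ literals as leaves. For an arbitrary set $T$ of literals, evaluate $\varphi$ \emph{under $T$} by making a leaf true exactly when its literal is in $T$. This value is monotone in $T$.

\smallskip\noindent\textbf{An array.}\quad
With each subformula $\psi$ we associate a square array. Each cell is open, blocked, or labeled by a literal. A leaf gets a single cell, labeled by its literal. For a gate with inputs $\psi_1$ and $\psi_2$, put the array of $\psi_1$ in the first rows and columns, and the array of $\psi_2$ in the last rows and columns. The two off-diagonal rectangles are blocked for an $\vee$ gate and open for an $\wedge$ gate.

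A cell is \emph{live} if it is open or has a label outside $T$. A \emph{staircase} is a choice of one live cell in each column, with row numbers nondecreasing from left to right. We claim that the array of $\psi$ has a staircase exactly when $\psi$ is false under $T$.

This is clear for leaves, and it follows by induction for $\vee$ gates. Consider an $\wedge$ gate. A staircase for $\psi_1$ can be continued along its final row through an open rectangle. Likewise, a staircase for $\psi_2$ can be extended backward along its initial row. Conversely, take a staircase for the whole array and look at its cell in the last column of $\psi_1$. If that cell is in a row of $\psi_1$, then so are all earlier cells, and we have a staircase for $\psi_1$. Otherwise all later cells are in rows of $\psi_2$, and we have a staircase for $\psi_2$. The claim follows.

To the $s\times s$ array of $\varphi$ add a row $0$ that is blocked in column $1$ and open in the other columns. No staircase can use this row.

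\smallskip\noindent\textbf{A covering problem.}\quad
Turn each unblocked cell, in column $i$ and row $h$, into a point at position $i(s+1)+h$. For each point $y$, the \emph{window} of $y$ is the set of points in $[y,y+s]$.

The least number of windows that cover all live points equals the largest number of live points with pairwise distances at least $s+1$. Indeed, no window contains two such points, and repeatedly taking the window of the leftmost uncovered live point gives a cover whose starting points are that far apart. A set with these distances has at most one point per column. It has $s$ points exactly when it is a staircase, and row $0$ always provides one with $s-1$ points. Therefore, for every $T$,
\begin{equation}\label{e:cover}
\text{the number of windows needed is } s-1 \text{ if $\varphi$ is true under $T$, and } s \text{ otherwise.}
\end{equation}

Append points $e_1,\ldots,e_v$, one for each variable. For each literal of the $j$th variable, form a \emph{literal set}, consisting of $e_j$ and all points labeled by that literal. Put $K=v+s-1$. We claim that all points can be covered by at most $K$ windows, literal sets, and singletons exactly when $\varphi$ is satisfiable, and that singletons are then not needed.

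Given a satisfying assignment, take the sets of its $v$ true literals and, by~\eqref{e:cover}, $s-1$ windows. Conversely, take a cover of size at most $K$, and let $T$ be the set of literals it uses. Replace each singleton of an array point by that point's window. By~\eqref{e:cover}, the cover has at least $s-1$ windows. It has at least $v$ other sets, since windows contain no $e_j$ and each other set contains exactly one. So both counts are exact. Hence $T$ has at most one literal per variable, and $\varphi$ is true under $T$. By monotonicity, $T$ extends to a satisfying assignment.

\smallskip\noindent\textbf{The election.}\quad
The axis lists the points in order, followed by $p$. There is one vote for each window and one for each literal set. Let $D$ be $K+1$ plus the number of these votes. Add singleton votes until every point has score $D$, and add $D-1$ votes $\{p\}$. Deleting a vote $\{p\}$ never helps, and deleting other votes makes $p$ win exactly when those votes cover all points. Only the $2v$ literal sets can be inconsistent.
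\end{proof}

\subsection{Proofs of Theorems~\ref{t:log} and~\ref{t:conj}}

\begin{proof}[Proof of Theorem~\ref{t:log}]
Below, $\iota$ and $\iota'$ denote computable, nondecreasing, unbounded functions with positive integer values. By making them grow more slowly, we may assume that they are logspace computable on unary inputs and bounded by the identity.

Suppose that approval CCAV is in $\p$ for a bound $f$ with $f(n)\geq\iota(n)\log n$ for large $n$. A CNF formula with $v$ variables and size $s$ can be written as a unit system, so Theorem~\ref{t:unit} turns it into an election with at most $v$ mavericks. Append to the axis $n'=\max(v,2^{\lceil v/\iota(v)\rceil})$ candidates of whom nobody approves. For large $v$ we have $f(n')\geq\iota(v)\cdot v/\iota(v)=v$, so the padded society is $f$-maverick-SP. This decides satisfiability in time $2^{o(v)}s^{\bigo(1)}$. For CCDV, the same argument with Theorem~\ref{t:formula}, and with $2v$ in place of $v$, gives this running time for all formulas.

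Next we derive the collapses. A clique of size $\kappa$ in a $g$-vertex graph can be described by $\kappa$ vertex names, which take $\kappa\lceil\log g\rceil$ bits. One clause excludes each invalid name and each pair of equal or nonadjacent names, so we get a CNF formula of polynomial size. Similarly, an assignment that sets exactly $\kappa$ of a formula's $g$ variables to true can be described by $\kappa$ distinct valid names. Replacing each variable by the test that its name occurs gives a formula of polynomial size. In both cases the satisfiability algorithm has exponent $o(\kappa\log g)$. It therefore runs in fixed polynomial time once $g$ exceeds a computable function of $\kappa$, and smaller instances can be solved by brute force. The two problems are complete for $\cls{W[1]}$ and $\cls{W[SAT]}$, respectively~\citep{fg}.

It remains to prove the ``if'' direction of part~(a). Suppose that CNF satisfiability can be decided in time $2^{v/\iota(v)}s^{\bigo(1)}$. By Theorem~\ref{t:unit}, it suffices to solve a unit system $Ax\leq r$ with $v$ variables and size $n^{\bigo(1)}$. Put $B=\max(1,\lfloor\frac12\log\iota(v)\rfloor)$. Split the variables into $h=\lceil v/B\rceil$ blocks of size $B$, padding the last block with unused variables.

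For each block $j$ and each $w\in\{0,1\}^B$, introduce a Boolean variable $X_{j,w}$. Add clauses saying that exactly one of these is true for each $j$. For each row $i$ and each $z\in\{-B,\ldots,B\}^h$ with $|z|>r_i$, add the clause consisting of all $X_{j,w}$ such that setting block $j$ to $w$ contributes a value other than $z_j$ to row $i$. This clause fails exactly when $z$ is the vector of the blocks' contributions. So the formula is satisfiable exactly when the system is solvable.

The formula has $v'=h2^B$ variables, and $v\leq v'\leq2v\sqrt{\iota(v)}$. Hence $v'/\iota(v')=o(v)$. Its size is $(2B+1)^hn^{\bigo(1)}=2^{o(v)}n^{\bigo(1)}$. Thus the system can be solved in time $2^{v/\iota'(v)}n^{\bigo(1)}$ for some $\iota'$. This is polynomial whenever $v\leq\lceil\log n\rceil\,\iota'(\lceil\log n\rceil)$, and that bound is $\omega(\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:conj}]
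For part~(a), the problem is in $\cls{DSPACE}[\log^kn]$ by Corollary~\ref{c:main}(c). This class is closed under logspace many-one reductions, so hardness gives $\p\subseteq\cls{DSPACE}[\log^kn]$. A set decidable in time $2^{n^c}$ is in $\p$ after its inputs are padded to length $2^{n^c}$. It is therefore decidable in space $\bigo(n^{ck})$, and $\cls{EXP}=\cls{PSPACE}$ follows.

For part~(b), Theorem~\ref{t:unit} gives a unit system $Ax\leq r$ with $v=\bigo(\log^2n)$ variables and polynomially many rows. Choose a perfect square $\lambda=\Theta(\log n)$ with $\lambda^2\geq v$, and pad the system to $\lambda^2$ variables. Split them into $\lambda$ blocks of $\lambda$ variables, and split the blocks into $\sqrt\lambda$ groups of $\sqrt\lambda$ blocks.

In Definition~\ref{d:lognp}, take the universe $\{0,1\}^\lambda$, and let $s_j$ be the assignment to block $j$. Let $y$ encode a row $i$ and a vector $z$ that has one integer in $[-\lambda^2,\lambda^2]$ for each group. Let $y'$ encode a group $G$ and a vector $w$ that has one integer in $[-\lambda,\lambda]$ for each block of $G$. Each of these objects takes $\bigo(\log n+\sqrt\lambda\log\lambda)=\bigo(\lambda)$ bits, so fixed-length tuples suffice. Invalid codes are read as a fixed valid one. The predicate holds if $|z|\leq r_i$, and it also holds if both of the following do:
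\begin{enumerate}
\item $|w|\neq z_G$;
\item if block $j$ is in $G$, then $s_j$ contributes $w_j$ to row $i$.
\end{enumerate}

Suppose that the assignment satisfies row $i$ and that $|z|>r_i$. Then $z_G$ differs from the true contribution of some group $G$. Taking $w$ to be the true contributions of the blocks of $G$ satisfies the predicate for all $j$. Suppose instead that the assignment violates row $i$, and take $z$ to be the true contributions of the groups. Then $|z|>r_i$, and any $(G,w)$ that meets the second condition for all $j$ has $|w|=z_G$. So the quantified statement holds exactly when the system is solvable. The last assertion of the theorem follows because \cls{LOGNP} is closed under polynomial-time many-one reductions.
\end{proof}

\subsection{Proof of Theorem~\ref{t:plurality}}

\begin{proof}
Imagine a sentinel beyond each end of the axis, ranked by every voter below all real candidates. Try every triple $(a,b,T)$, where $a$ is a candidate or sentinel to the left of $p$, $b$ is one to the right of $p$, and $T$ is a set of mavericks. For each triple do the following.
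\begin{enumerate}
\item Let $\tau$ be $\|T\|$ plus the number of consistent voters who prefer $p$ to both $a$ and $b$.
\item Let $D$ consist of the candidates other than $p$ that lie strictly between $a$ and $b$, together with the candidates that some member of $T$ prefers to $p$.
\item While some $c\neq p$ has score above $\tau$ in the election on $C-D$, add $c$ to $D$.
\item Accept if $\|D\|\leq K$.
\end{enumerate}
This takes time $2^fn^{\bigo(1)}$.

A consistent voter who prefers $p$ to $a$ and $b$ also prefers $p$ to all candidates beyond them. So from Step~2 on, $p$ has score at least $\tau$, and after Step~3 it wins. Thus the algorithm accepts only yes instances.

Conversely, suppose that deleting $D^*$ makes $p$ win, with $\|D^*\|\leq K$. Let $a$ and $b$ be the neighbors of $p$ after this deletion, and let $T$ be the mavericks who then vote for $p$. For this triple, $\tau$ is the score of $p$ on $C-D^*$, and Step~2 gives $D\subseteq D^*$. Deleting candidates never lowers a survivor's score. So while $D\subseteq D^*$, any candidate with score above $\tau$ on $C-D$ must belong to $D^*$. The inclusion therefore persists through Step~3, and the algorithm accepts.
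\end{proof}

\section{Proof from Section~\ref{sec:bribery}}

\begin{proof}[Proof of Theorem~\ref{t:bribery}]
As observed in~\citep{fhh}, the best way to bribe a voter is to make the vote $\{p\}$ if that is permitted, and to make it empty otherwise. Both votes are consistent, so such bribes are legal in the standard model and in the marked model. Let $V_p$ consist of the votes that contain $p$.

A strongnegative bribe empties a vote, so strongnegative-bribery is the same as CCDV. A negative bribe removes all approvals other than that of $p$. So negative-bribery is the packing instance with $\calF=V$, $N=\max(0,\|V\|-K)$, and $b_c=\|V_p\|$ for all $c$, where the packed votes are the unbribed ones.

For ordinary bribery, let $\calF=V-V_p$. If $K\geq\|\calF\|$, then everyone can be made to approve of $p$, and we accept. Otherwise we use an exchange argument from~\citep{bbhh}. Bribing a member of $V_p$ improves $p$'s margin over each rival by at most one, and bribing a member of $\calF$ improves it by at least one. So we may assume that exactly $K$ members of $\calF$ are bribed. This is the packing instance with $N=\|\calF\|-K$ and $b_c=\|V_p\|+K-\score_{V_p}(c)$.

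The proofs of Theorem~\ref{t:main}, Corollary~\ref{c:main}, and Theorem~\ref{t:conj}(a) apply to these instances unchanged.

For the lower bounds, take the election from the proof of Theorem~\ref{t:formula}, and in the marked model flag the $2v$ literal voters. Optimal negative and strongnegative bribes leave $p$ with score $D-1$, so they succeed exactly when the bribed votes cover all points. For ordinary bribery, use $D-1-K$ votes $\{p\}$ instead of $D-1$. More than $K$ voters disapprove of $p$, so we may assume that exactly $K$ of them are bribed. Then $p$ again has score $D-1$, and wins exactly when the bribed votes cover all points. This proves the analogue of Theorem~\ref{t:formula}. The analogue of Theorem~\ref{t:log}(b) follows by the same padding as before.
\end{proof}

\end{document}
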